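# The gradient complexity of tensor PCA beyond order three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many gradient evaluations are needed to recover the spike of a Gaussian tensor of dimension $n$, order $k$ and signal strength $\lambda$, when queries are adaptive and computation is unrestricted. Tight bounds were recently obtained for $k=3$. We show that higher orders obey a different law, governed by $n^{k-1}/\lambda^2$. For every even $k\ge4$, we determine the complexity up to a constant factor down to the spectral threshold $\lambda\asymp n^{k/4}$, including a logarithmic factor that is needed exactly when $\lambda\ll n^{(k+2)/4}$. We also prove that the complexity jumps by a power of $n$ at the spectral threshold. For every odd $k\ge5$, the complexity is of order $n^{k-1}/\lambda^2$ when $\lambda\ge n^{(k+1)/4}$, and is polynomially larger at polynomially weaker signals. All lower bounds are unconditional.

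## 1 Introduction

Tensor PCA is the problem of estimating a vector $v\in\mathbb R^n$ from the observation

$$T=\lambda v^{\otimes k}+W,\qquad \lambda>0,\tag{1}$$

where $W$ is the symmetrization of an order-$k$ array of independent standard Gaussians. Since its introduction by Montanari and Richard (2014), it has been a standard test case for optimization on random nonconvex landscapes.

Three scales of $\lambda$ matter. Recovery becomes statistically possible at $\lambda\asymp\sqrt n$. Spectral and sum-of-squares methods succeed at $\lambda\asymp n^{k/4}$ (Hopkins et al., 2015, 2016; Wein et al., 2019). Power iteration and Langevin dynamics are associated with the much larger scale $n^{(k-1)/2}$ (Ben Arous et al., 2020; Wu and Zhou, 2024). Gradient methods can close the last gap by averaging over many points of the landscape (Anandkumar et al., 2017; Biroli et al., 2020; Damian et al., 2023; Das and Schramm, 2026), at the price of polynomially many gradient evaluations.

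Much less is known about the smallest possible price. Lower bounds for a particular dynamics do not cover methods that average, restart or choose their own query points. The general lower bounds of Dudeja and Hsu (2021, 2024) restrict either the precision of the answers or the memory of the algorithm. Bounds for exact adaptive queries are available for matrices (Simchowitz et al., 2018) and for cubic tensors (Khoury, 2026).

### 1.1 This paper: adaptive gradient queries at order $k\ge4$

Throughout, $k\ge4$ is fixed, $\lambda$ is known, and $v=g/\sqrt n$ with $g\sim\mathcal N(0,I_n)$ independent of $W$.

**The query model.** An algorithm chooses $u_1,\dots,u_{k-1}\in\mathbb R^n$ and receives the exact vector

$$T(\cdot,u_1,\dots,u_{k-1})\in\mathbb R^n .\tag{2}$$

Queries may depend arbitrarily on earlier answers and on internal randomness. The same tensor answers every query. The gradient of $u\mapsto\langle T,u^{\otimes k}\rangle$ is a multiple of one such answer. Conversely, polarization expresses (2) through $2^{k-1}$ gradients, so the two oracles are equivalent up to a constant factor.

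Let $Q^\star$ be the least number of queries with which some algorithm outputs a unit vector $\hat v$ obeying $|\langle\hat v,v\rangle|\ge1/2$ with probability at least $2/3$.

**Averaging and the cubic case.** Set

$$Q_0:=n^{k-1}/\lambda^2 .$$

Biroli et al. (2020) predicted that their averaged gradient method needs $Q_0^{(k-1)/(k-2)}$ replicas. For $k=3$, Khoury (2026) proved that this count is optimal: $Q^\star\asymp Q_0^2$ for a spherical spike with $Cn^{3/4}\le\lambda=o(n/\sqrt{\log n})$. For higher odd orders, that paper bounds a Langevin averaging time by $O(n^{(k-1)/2})$ at the spectral threshold. We know of no tight query bound for any $k\ge4$. This raises two questions:

> *How many gradients does a tensor of higher order require? Is the threshold $n^{k/4}$ visible in the answer?*

### 1.2 Main contributions and technical challenges

Theorem 1 answers both questions for every even order, and answers the first for every odd order when $\lambda\ge n^{(k+1)/4}$. The exponent of $Q_0$ turns out to be $1$, so the replica count above is not optimal beyond order three. There are two obstacles to the proof.

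- The number of queries can far exceed $n$. The query vectors then span $\mathbb R^n$, and one cannot reduce to a low-dimensional subspace by rotation invariance. We instead control the measured tensors through the ranks of their flattenings.

- Most of the information in the answers is useless for recovery. Once an algorithm has a slight overlap with $v$, it can make the Kullback–Leibler divergence from pure noise grow much faster than the overlap. In the cubic case, Khoury (2026) absorbs the offending term into a Gaussian change of covariance. At general order, that term is no longer quadratic. We condition on a short summary of the record and show that the resulting Föllmer drift barely changes the likelihood.

Several ingredients come from earlier work. Sequential Gaussian conditioning is standard in the analysis of message passing (Bolthausen, 2014; Bayati and Montanari, 2011). Truncated changes of measure for adaptive queries appear in Simchowitz et al. (2018). Khoury (2026) combines first-crossing arguments with an intermediate reference law and isolates the role of trace directions. The drift is due to Föllmer (1985); see also Lehec (2013). Our algorithm builds on the partial traces of Hopkins et al. (2016), and on the truncated trace followed by power iteration in Khoury (2026).

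### 1.3 Notation

Constants $c,C>0$, and those hidden in $\lesssim$ and $\asymp$, depend only on $k$. We always take $n$ sufficiently large. The law of $g$ is $\gamma$, and $\|\cdot\|_q$ is the norm of $L^q(\gamma)$. For tensors, $\|\cdot\|$ is the Frobenius norm. The space of symmetric order-$k$ tensors is $\mathcal S$, and $\mathrm{Sym}$ is the orthogonal projection onto it. A *flattening* of a tensor is the matrix obtained by dividing its legs into row legs and column legs.

## 2 Main results

Besides $Q_0$, the results involve the ratio

$$\rho:=\lambda^2/n^{\lfloor k/2\rfloor+1}.\tag{3}$$

**Theorem 1.** *Fix $k\ge4$ and suppose that $Q_0\ge\log\log n$. There are constants $c,C>0$ for which the following hold.*

- ***(Even order, above the spectral threshold)*** *If $k$ is even and $\lambda\ge Cn^{k/4}$, then*
$$Q^\star\asymp Q_0\log(2+1/\rho).$$
- ***(Even order, below the spectral threshold)*** *If $k$ is even and $\lambda\le cn^{k/4}$, then $Q^\star\ge n^{c}\,Q_0$.*
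- ***(Odd order, strong signal)*** *If $k$ is odd and $\lambda\ge n^{(k+1)/4}$, then $Q^\star\asymp Q_0$.*
- ***(Odd order, weaker signal)*** *If $k$ is odd and $Cn^{k/4}\le\lambda\le n^{(k+1)/4}$, then*
$$c\,Q_0\,\rho^{-c}\le Q^\star\le C\,Q_0\,\rho^{-1}.$$

*The upper bounds are attained by a polynomial-time algorithm that achieves $|\langle\hat v,v\rangle|=1-o(1)$ with probability at least $9/10$. With fewer queries than the lower bounds, every algorithm has $|\langle\hat v,v\rangle|<n^{-1/4}$ with probability at least $9/10$.*

**Remark 1 (Range of $\lambda$).** The assumption $Q_0\ge\log\log n$ is used only in the upper bounds. It excludes signals within a factor $\sqrt{\log\log n}$ of $n^{(k-1)/2}$, and stronger ones. The last item of the theorem is not tight. It shows that the law $Q^\star\asymp Q_0$ ends exactly at $\lambda\asymp n^{(k+1)/4}$, but it does not identify the exponent below that point.

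**Origin of the different regimes.** Contracting pairs of legs of $T$ against a partial trace with $m$ terms gives a tensor of lower order. Its normalized signal strength is $\sqrt{m/Q_0}$, and each pair of legs supports at most about $n$ terms.

- If $\rho\gtrsim1$, we can take $m\asymp Q_0$ and still keep three or more legs. The overlap then grows superlinearly, and later steps become cheaper at a geometric rate.
- If $\rho\ll1$ and $k$ is even, we must first trace down to a matrix. The overlap then grows by a constant factor per $Q_0$ queries, which produces the logarithm.
- If $\rho\ll1$ and $k$ is odd, we must first trace down to a vector. The squared overlap then grows only linearly in the number of queries.

**A jump at the spectral threshold.** The first two items of Theorem 1 give the following.

**Corollary 1.** *Let $k\ge4$ be even. At $\lambda=Cn^{k/4}$ we have $Q^\star\asymp n^{k/2-1}\log n$, whereas at $\lambda=cn^{k/4}$ we have $Q^\star\ge n^{k/2-1+c}$.*

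Polynomial-time recovery from the full tensor is possible at every constant multiple of $n^{k/4}$ (Kothari and Xu, 2025). The jump therefore concerns access to the tensor, and does not mark the end of polynomial-time solvability.

## 3 Proof of Theorem 1

We write $Q$ for the number of queries and put $R:=Q/Q_0$.

### 3.1 Preliminaries

**Gaussian polynomials.** Let $H_j(g)$ be the $j$th Hermite tensor, so that $H_0=1$, $H_1=g$ and $H_2=gg^\top-I$. Different orders are orthogonal, and $\mathbb E\langle F,H_j(g)\rangle^2=j!\,\|F\|^2$ for symmetric $F$.

We use two standard inequalities, valid for $q\ge2$. A polynomial $f$ of degree at most $d$ obeys hypercontractivity (Janson, 1997, Chapter 5):

$$\|f\|_q\le q^{d/2}\|f\|_2,\qquad\text{hence}\qquad\gamma\big(|f|> 3q^{d/2}\|f\|_2\big)\le e^{-q}.\tag{4}$$

A locally Lipschitz function $F$ of polynomial growth obeys (Pisier, 1986)

$$\|F-\mathbb EF\|_q\le C\sqrt q\,\big\|\,|\nabla F|\,\big\|_q .\tag{5}$$

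For $A\in\mathcal S$, let $\mathrm{Tr}_lA$ be the contraction of its first $l$ pairs of legs. The adjoint map is $\mathrm{Tr}_l^*Z=\mathrm{Sym}(I^{\otimes l}\otimes Z)$. Wick's formula gives

$$\lambda v^{\otimes k}=\frac1{\sqrt{nQ_0}}\sum_{0\le l\le k/2}\frac{k!}{2^l\,l!\,(k-2l)!}\,\mathrm{Tr}_l^*H_{k-2l}(g)=\theta^0+\theta^{\rm lo}(g)+\theta^{\rm hi}(g).\tag{6}$$

Here $\theta^0$ is the deterministic term, $\theta^{\rm lo}$ is the term of Hermite degree one or two, and $\theta^{\rm hi}$ collects the degrees at least three.

Cauchy–Schwarz gives $\|\mathrm{Tr}_lA\|^2\le n^l\|A\|^2$. The terms of $\theta^{\rm hi}$ have $l\le\lfloor(k-3)/2\rfloor$, and $n^{\lfloor(k-3)/2\rfloor}/Q_0=\rho$. Therefore

$$\mathbb E\langle A,\theta^{\rm hi}(g)\rangle^2\le\frac{C\rho}{n}\|A\|^2\qquad\text{for all }A\in\mathcal S.\tag{7}$$

**Spaces measured by queries.** A *$Q$-query space* is a subspace of the form

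$$V=\mathrm{span}\{\mathrm{Sym}(x\otimes u_{q,1}\otimes\cdots\otimes u_{q,k-1}):x\in\mathbb R^n,\ 1\le q\le Q\}.$$

Let $P_V$ be the orthogonal projection onto it.

Let $\mathcal C(M)$ be the set of polynomials $\psi=\sum_{j=0}^{2k}\langle F_j,H_j(g)\rangle$ with the following properties: each $F_j$ is symmetric, $|F_0|\le M$, and for $j\ge1$ the $n\times n^{j-1}$ flattening of $F_j$ has nuclear norm at most $M$. In particular, $\|\psi\|_2\le CM$.

The next three lemmas are proved in Appendix A. In Lemmas 1 and 3, $V$ is a $Q$-query space and $\Pi$ is an operator on $\mathcal S$ with $0\preceq\Pi\preceq P_V$.

**Lemma 1.**

*(a) Every $A\in V$ satisfies $\|\mathrm{Tr}_lA\|^2\le k!\,Q\,\|A\|^2$.*

*(b) For all $l,l'$, the polynomial $\langle\mathrm{Tr}_l^*H_{k-2l}(g),\,\Pi\,\mathrm{Tr}_{l'}^*H_{k-2l'}(g)\rangle$ belongs to $\mathcal C(CnQ)$.*

Consequently, there is $C_1\ge1$ such that

$$\langle\theta,\Pi\theta\rangle\in\mathcal C(C_1R)\qquad\text{for }\theta\in\{\theta^{\rm lo},\ \theta^{\rm hi},\ \theta^{\rm lo}+\theta^{\rm hi}\}.\tag{8}$$

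**Lemma 2.** *For $M\ge1$ and $0<\delta\le1$, there is a family of at most $\exp\big(n(CM/\delta)^C\big)$ polynomials of degree at most $2k$ that approximates every element of $\mathcal C(M)$ within $\delta$ in $L^2(\gamma)$.*

**Lemma 3.** *Put $J(g)=\langle\theta^{\rm lo},\Pi\theta^{\rm lo}\rangle$ and $r=\mathbb EJ$. There is $C_2\ge1$ such that, for $2\le x\le n$,*

$$\gamma\big(J>C_2(r+\kappa x)\big)\le e^{-x},\qquad\kappa=\begin{cases}R/n,&k\text{ odd},\\ \min\{\lambda^2n^{-k/2},\ r+Rx/n\},&k\text{ even}.\end{cases}$$

### 3.2 Lower bounds

Put $\Lambda:=\min\{n,\,2+1/\rho\}$. We prove that

$$\mathbb P\big(|\langle\hat v,v\rangle|\ge n^{-1/4}\big)\le1/10\tag{9}$$

under either of the following conditions:

$$R\le c\log\Lambda;\qquad\text{or}\qquad R\le c\Lambda^c,\ \text{ with $k$ odd or }\lambda\le cn^{k/4}.\tag{10}$$

This yields all the lower bounds in Theorem 1. Indeed, $\Lambda=2+1/\rho$ when $\lambda\ge Cn^{k/4}$, and $\Lambda=n$ when $k$ is even and $\lambda\le cn^{k/4}$. By conditioning on its internal randomness, we may assume that the algorithm is deterministic.

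The argument has three steps.

- First, we rewrite the answers as a Brownian motion with drift, and reduce (9) to a bound on the energy of that drift.
- Second, we keep only $\theta^{\rm hi}$ and show that the test polynomials in $\mathcal C(M)$ retain their prior tails, even when they are chosen from the data.
- Third, we restore $\theta^{\rm lo}$ one block of time after another.

#### 3.2.1 Reduction to an energy bound

The first $q$ answers are equivalent to the projection of $T$ onto a $q$-query space $V_q$. Choose measurably an orthonormal basis of $V_q\cap V_{q-1}^\perp$, and pad it with zero tensors to length $n$. This produces tensors $A_1,\dots,A_N$, where $N:=nQ$. Each $A_i$ is determined by the coordinates observed before it, and is orthogonal to the earlier tensors.

Since $W$ is standard Gaussian on $\mathcal S$, it remains standard Gaussian on the unobserved orthogonal complement. Given $g$ and the past, the coordinate $\langle A_i,T-\theta^0\rangle$ therefore has law $\mathcal N(\langle A_i,\theta^{\rm lo}+\theta^{\rm hi}\rangle,1)$. When $A_i=0$, we substitute an independent standard Gaussian.

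Thus we may regard the observations as the unit-time increments of a process on $[0,N]$ with

$$dY_t=(\varphi^{\rm lo}_t+\varphi^{\rm hi}_t)\,dt+dB_t,\qquad\varphi_t^{\rm lo}=\langle A_t,\theta^{\rm lo}(g)\rangle,\qquad\varphi_t^{\rm hi}=\langle A_t,\theta^{\rm hi}(g)\rangle .$$

Here $B$ is a Brownian motion, and $A_t:=A_{\lceil t\rceil}$ is a predictable functional of $Y$. For every path and all $s\le t$, the operator $\int_s^tA_uA_u^*\,du$ lies between $0$ and $P_{V_Q}$. So (8) and Lemma 3 apply to the energies $\int_s^t\varphi_u^2\,du$, viewed as polynomials in $g$.

Let $\mathbb P_0$ be the law under which $g\sim\gamma$ and $Y$ is an independent Brownian motion. Given an adapted drift $\varphi(g,Y)$ that is bounded for each $g$, let $\mathbb P_\varphi$ have density $\exp(\int\varphi\,dY-\frac12\int\varphi^2dt)$ with respect to $\mathbb P_0$. The true law $\mathbb P$ corresponds to $\varphi^{\rm lo}+\varphi^{\rm hi}$.

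If $\int_0^N(\varphi'-\varphi)^2dt\le x$ on an event $\mathcal A$, then

$$\mathbb P_{\varphi'}(\mathcal A)\le\big(e^{x}\,\mathbb P_\varphi(\mathcal A)\big)^{1/2}.\tag{11}$$

To see this, write $d\mathbb P_{\varphi'}/d\mathbb P_\varphi=e^{M-\langle M\rangle/2}$, where $\langle M\rangle=\int(\varphi'-\varphi)^2dt$. Then apply Cauchy–Schwarz and $\mathbb E_\varphi e^{2M-2\langle M\rangle}\le1$.

Let $\mathcal E:=\int_0^N(\varphi_t^{\rm lo}+\varphi_t^{\rm hi})^2dt$. Under $\mathbb P_0$, the variable $\langle\hat v,g\rangle$ is standard Gaussian. By (11),

$$\mathbb P\big(\langle\hat v,g\rangle^2\ge\sqrt n,\ \mathcal E\le4n^{1/4}\big)\le\big(2e^{4n^{1/4}-\sqrt n/2}\big)^{1/2}=o(1).$$

It therefore suffices to prove that

$$\mathbb P\big(\mathcal E>4n^{1/4}\big)\le1/20.\tag{12}$$

This is immediate when $R$ is a small constant. Switch the drift off when its accumulated energy reaches $1$, which does not change the probability of reaching that level. Then (11), Markov's inequality and (8) give

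$$\mathbb P(\mathcal E\ge1)\le\big(e\,\mathbb P_0(\mathcal E\ge1)\big)^{1/2}\le(eC_1R)^{1/2}.$$

After decreasing $c$ in (10), we may thus assume that $\Lambda$ exceeds any prescribed constant.

#### 3.2.2 The high-degree part preserves prior tails

Fix $p\ge2$, and let $\tau$ be the first time at which $\int_0^t(\varphi_s^{\rm hi})^2ds=p$. Define the reference law

$$\mathbb Q:=\mathbb P_{\varphi},\qquad\varphi_t:=\varphi^{\rm hi}_t\,\mathbf 1\{t<\tau\}.$$

A direct comparison of $\mathbb Q$ with $\mathbb P_0$ through (11) costs a factor exponential in $p$. The next result removes this factor for the tests we need.

**Proposition 1.** *There is a constant $C_3$ with the following property. Suppose that $\rho\,p^{C_3}\le1$. Let $\psi_Y\in\mathcal C(p)$ depend measurably on the whole path $Y$. Then, for every $x$,*

$$\mathbb Q\big(\psi_Y(g)>x+2\big)\le3\sup_y\gamma(\psi_y>x)+3e^{-p}.$$

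*Proof.* By (11),

$$\mathbb P_0(\mathcal A)\le2e^{-4p}\quad\Longrightarrow\quad\mathbb Q(\mathcal A)\le e^{-p}.\tag{13}$$

*Step 1: a short summary of the record.* Apply Lemma 2 with $M=p$ and $\delta=(4p)^{-k}/3$. It gives a family $\{f_i\}$ of cardinality at most $e^\ell$, where $\ell\le np^{C}$. Let $I=I(Y)$ be the first index with $\|\psi_Y-f_I\|_2\le\delta$.

By (4), every path satisfies $\gamma(|\psi_Y-f_I|>1)\le e^{-4p}$. Together with (13), this gives

$$\mathbb Q(|\psi_Y-f_I|>1)\le e^{-p},\qquad\gamma(f_i>x+1)\le\sup_y\gamma(\psi_y>x)+e^{-4p},\tag{14}$$

where the second bound holds for every index $i$ that $I$ attains.

*Step 2: conditioning on the summary.* Let $\pi_i=\mathbb P_0(I=i)$, and discard the indices with $\pi_i=0$. Let $\mathbb P^i$ be Wiener measure conditioned on $\{I=i\}$. Its density process $D_t$ is a bounded martingale, so martingale representation gives $dD_t=d_t\,dY_t$ for a predictable process $d_t$.

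Under $\mathbb P^i$, the process $D$ stays positive and ends at $1/\pi_i$. Put $b_t=d_t/D_t$. By Girsanov's theorem, $\tilde Y_t=Y_t-\int_0^tb_s\,ds$ is a Brownian motion under $\mathbb P^i$. Itô's formula gives

$$\log(1/\pi_i)=\int_0^Nb\,d\tilde Y+\frac12\int_0^Nb^2\,dt .$$

Substituting this into $\mathbb E^i\exp(-\frac12\int b\,d\tilde Y-\frac18\int b^2dt)\le1$ shows that $\mathbb E^i\exp(\frac18\int b^2dt)\le\pi_i^{-1/2}$.

From now on, $b$ denotes the drift associated with the realized index $I$. Averaging over $i$ yields $\mathbb E_0\exp(\frac18\int b^2dt)\le\sum_i\pi_i^{1/2}\le e^{\ell/2}$. Hence

$$\mathbb P_0\Big(\int_0^Nb^2\,dt>4\ell+32p\Big)\le e^{-4p}.\tag{15}$$

*Step 3: the drift hardly affects the likelihood.* Set

$$U_t:=\int_0^tb_sA_s\,ds,\qquad\Xi:=\sup_{t\le N}\big|\langle U_t,\theta^{\rm hi}(g)\rangle\big| .$$

The tensors $A_i$ are orthogonal, have norm at most one, and are each used for one unit of time. So $\|U_t-U_s\|^2\le\int_s^tb_u^2\,du$.

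Fix a path, and write $a=\int_0^Nb^2dt$. For each $j\ge0$, divide $[0,N]$ into $2^j$ intervals on which $b^2$ has equal integrals, with the partitions nested. By (7) and (4), the increment of $\langle U_t,\theta^{\rm hi}\rangle$ over each such interval has $L^q(\gamma)$ norm at most $q^{k/2}(C\rho a2^{-j}/n)^{1/2}$.

The supremum $\Xi$ is at most the sum over $j$ of the largest increment at level $j$. For $q=4p$, this gives

$$\|\Xi\|_q\le\sum_{j\ge0}2^{j/q}\,q^{k/2}\big(C\rho a2^{-j}/n\big)^{1/2}\le Cp^{k/2}(\rho a/n)^{1/2}.$$

If $a\le4\ell+32p$, the right-hand side is at most $1/3$ once $C_3$ is large enough. By Markov's inequality and (15), $\mathbb P_0(\Xi>1)\le2e^{-4p}$. Thus (13) gives

$$\mathbb Q(\Xi>1)\le e^{-p}.\tag{16}$$

*Step 4: conclusion.* On $\{I=i\}$, the density of $\mathbb Q$ factors as

$$\frac{d\mathbb Q}{d\mathbb P_0}=\exp\Big(\int_0^N\varphi\,d\tilde Y-\frac12\int_0^N\varphi^2dt\Big)\cdot\exp\big(\langle U_{\tau\wedge N},\theta^{\rm hi}(g)\rangle\big).$$

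For each fixed $g$, the first factor has $\mathbb P^i$-expectation at most one, because $\tilde Y$ is a Brownian motion under $\mathbb P^i$. The second factor is less than $3$ on $\{\Xi\le1\}$. The set $\{g:f_i(g)>x+1\}$ does not depend on the path once $i$ is fixed. Therefore

$$\mathbb Q\big(f_I(g)>x+1,\ \Xi\le1\big)\le3\sum_i\pi_i\,\gamma(f_i>x+1).$$

Combining this with (14) and (16) proves the proposition. ∎

#### 3.2.3 Restoring the low-degree part (Proof of Claim (12))

Put $r_0=1/(64C_2)$, and let $K$ be a large constant. We divide $[0,N]$ into $m$ blocks, and assign to block $i$ the threshold $x_i=2^{i-1}x_1$.

- **Case A: $k$ is odd, or $\lambda^2\le r_0n^{k/2}$.** Use a single block, with $x_1=K(1+R)$.
- **Case B: all other cases.** The clock $t\mapsto\int_0^t\mathbb E_{g\sim\gamma}(\varphi^{\rm lo}_s)^2ds$ is continuous and adapted to $Y$. By (8), it ends below $C_1R$. End a block whenever this clock has advanced by $r_0$. Allowing empty blocks, there are $m=\lceil C_1R/r_0\rceil$ of them. Take $x_1=K$.

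Set $X=2x_m$ and $p=X^{k+2}$. In both cases $X\ge\max\{R,K\}$.

We have $X=2K(1+R)$ in Case A, and $X\le2K\cdot2^{C_1R/r_0}$ in Case B. Recall that $\Lambda$ exceeds any prescribed constant. Thus (10), with $c$ small, ensures that

$$p\le n^{1/4}\qquad\text{and}\qquad\rho\,p^{C_3}\le1 .$$

We use the time $\tau$ and the law $\mathbb Q$ associated with this $p$.

**Tails under $\mathbb Q$.** Let $J_i$ be the energy of $\varphi^{\rm lo}$ in block $i$, and let $H$ be the energy of $\varphi^{\rm hi}$ on $[0,N]$. By (8), these are elements of $\mathcal C(p)$ determined by $Y$.

Apply Lemma 3 to $J_i$ with $x=8x_i$. In both cases $\kappa\le2r_0$, since $Rx/n=o(1)$. Also $C_2r\le x_i/4$ when $K$ is large. Hence $C_2(r+\kappa x)\le x_i/2<x_i-3$, and every path satisfies

$$\gamma(J_i>x_i-3)\le e^{-8x_i}.$$

Next apply (4) to $H$ with $q=4X$. Since $CR(4X)^k\le p-3$ for large $K$, every path satisfies

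$$\gamma(H>p-3)\le e^{-4X}.$$

Proposition 1 and the inequalities $p\ge4X\ge8x_i$ now give

$$\mathbb Q(J_i\ge x_i)\le6e^{-8x_i},\qquad\mathbb Q(H\ge p)\le6e^{-4X}.\tag{17}$$

**First crossing.** Let $\sigma$ be the first time at which the energy of $\varphi^{\rm lo}$ accumulated within the current block reaches that block's threshold. Let $\mathbb P'$ be the law with drift

$$\varphi^{\rm lo}_t\mathbf 1\{t<\sigma\}+\varphi^{\rm hi}_t\mathbf 1\{t<\tau\}.$$

This law agrees with $\mathbb P$ up to time $\sigma\wedge\tau$.

If the crossing occurs in block $i$, then $J_i\ge x_i$. On that event, the difference between the drifts of $\mathbb P'$ and $\mathbb Q$ has energy at most $x_1+\dots+x_i\le2x_i$. On every path, that energy is at most $X$. Moreover, $\tau\le N$ implies $H\ge p$. By (11) and (17),

$$\mathbb P(\sigma\wedge\tau\le N)=\mathbb P'(\sigma\wedge\tau\le N)\le\sqrt6\sum_{i=1}^me^{-3x_i}+\sqrt6\,e^{-3X/2}\le\frac1{20}$$

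for large $K$. If neither crossing occurs, then $\mathcal E\le2(X+p)\le4n^{1/4}$. This proves (12), and hence the lower bounds.

### 3.3 Upper bounds

Assume that $\lambda\ge Cn^{k/4}$ with $C$ large. Put

$$\bar\rho=\min\{\rho,1\},\qquad t_0=\lceil\log_2(1/\bar\rho)\rceil,\qquad\bar v=v/\|v\|,$$

and write $z(u)=\sqrt n\,|\langle u,\bar v\rangle|$ for unit vectors $u$.

#### 3.3.1 An amplification step

Fix $k$ disjoint blocks of $n'=\lfloor n/k\rfloor$ coordinates. For $l\ge1$ and $1\le m\le(n')^l$, let $d=\lceil m^{1/l}\rceil$, and let $S_j$ consist of the first $d$ coordinates of block $j$. Define the unit tensor

$$D_{l,m}=d^{-l/2}\sum_{i_1\in S_1,\dots,i_l\in S_l}e_{i_1}^{\otimes2}\otimes\cdots\otimes e_{i_l}^{\otimes2},$$

and set $D_{0,1}=1$. Contracting $T$ against $D_{l,m}$ and $k-1-2l$ vectors costs $O(m)$ queries.

With probability at least $0.98$, we have $\|v\|=1+o(1)$ and, for all $l$ and $m$,

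$$\langle D_{l,m},v^{\otimes2l}\rangle\ge c\sqrt m\,n^{-l},\qquad\sup_{\|y_j\|=1}\big|\langle W,\,y_1\otimes\cdots\otimes y_{k-2l}\otimes D_{l,m}\rangle\big|\le C\sqrt n .\tag{18}$$

For the first bound, sum $\mathbb P(\chi^2_d\le c_0d)\le(ec_0)^{d/2}$ over $d$ and over the blocks, with $c_0$ small. For the second, each contraction is Gaussian with variance at most one. Use a $1/(2k)$-net for each $y_j$, and take a union bound over the nets and the at most $kn$ pairs $(l,d)$.

We work on this event. If $a+2l=k-2$ and $u$ is any unit vector, then (18) gives

$$T(\cdot,\cdot,u^{\otimes a},D_{l,m})=\beta\,\bar v\bar v^\top+E,\qquad\|E\|_{\rm op}\le\nu:=C\sqrt n,\qquad\frac{|\beta|}{\nu}\ge c\,z(u)^a\sqrt{\frac m{Q_0}} .\tag{19}$$

Since (18) is uniform, $u$ may depend on $T$. The following lemma, proved in Appendix A, turns (19) into an improved overlap.

**Lemma 4.** *Let $M=\beta\bar v\bar v^\top+E$ be symmetric, with $\|E\|_{\rm op}\le\nu$ and $|\beta|\ge(h+1)\nu$ for some $h\ge256$. Let $t\ge2$, and draw $x\sim\mathcal N(0,I_n)$ independently of $M$ and $\bar v$. With probability at least $1-2h^{-1/2}-e^{-n/2}$,*

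$$z\big(M^tx/\|M^tx\|\big)\ge\min\{\sqrt n/8,\ h^{t/2}\}.$$

#### 3.3.2 The algorithm

Let $K$ be a large constant, and let $K_1$ be a constant that is large in terms of $K$.

**Stage I: leaving the equator.** We construct a unit vector $u_0$ with

$$z(u_0)\ge\min\{\sqrt n/8,\ K\bar\rho^{-1/2}\}.\tag{20}$$

For even $k$, use (19) with $a=0$, $l=(k-2)/2$ and $m=K_1Q_0$. The requirement $m\le(n')^l$ holds because $\lambda\ge Cn^{k/4}$. Lemma 4 with $h=K$ and $t=t_0+2$ gives (20). The cost is $O(Q_0\log(2+1/\rho))$ queries.

For odd $k$, take $l=(k-1)/2$ and $m=K_1Q_0/\bar\rho$. Again, $m\le(n')^l$ because $\lambda\ge Cn^{k/4}$. Then

$$T(\cdot,D_{l,m})=\beta\bar v+w,\qquad\beta\ge c\sqrt{K_1/\bar\rho},\qquad\|w\|\le C\sqrt n .$$

Given $v$, the variable $\langle w,\bar v\rangle$ is Gaussian with variance at most one. So $|\langle w,\bar v\rangle|\le3$ except with probability $0.003$. Normalizing $T(\cdot,D_{l,m})$ gives (20), at a cost of $O(Q_0/\bar\rho)$ queries.

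**Stage II: superlinear growth.** Take $l=\lfloor(k-3)/2\rfloor$ and $a=k-2-2l\in\{1,2\}$. Let $m_0=\min\{Q_0,(n')^l\}$, so that $m_0\asymp\bar\rho\,Q_0$. For $s\ge0$, define

$$m_s=\max\{1,4^{-s}m_0\},\qquad h_s=K^{2^{s-1}},\qquad Z_s=K^{2^s}\bar\rho^{-1/2}.$$

Suppose that $Z_s<\sqrt n/8$ and $z(u_s)\ge Z_s$. With $u=u_s$ and $m=m_s$, the ratio in (19) is at least $c\,2^{-s}h_s^2\ge h_s+1$. Apply Lemma 4 with a fresh starting vector and $t=t_0+8$, and call the output $u_{s+1}$. Since $h_s^{t/2}\ge h_s^4\,2^{t_0}\ge Z_{s+1}$, we obtain

$$z(u_{s+1})\ge\min\{\sqrt n/8,\ Z_{s+1}\}.$$

After $O(\log\log n)$ rounds we have $Z_s\ge\sqrt n/8$, and we stop. The failure probabilities sum to at most $2\sum_sh_s^{-1/2}+o(1)$, which is small for large $K$.

This stage costs $O\big((t_0+8)(m_0+\log\log n)\big)$ queries. Because $Q_0\ge\log\log n$, this is $O(Q_0\log(2+1/\rho))$, which is within the bound for Stage I in either parity.

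**Stage III: refinement.** The final vector $u$ obeys $|\langle u,\bar v\rangle|\ge1/8$. By (18) with $l=0$, the answer $T(\cdot,u,\dots,u)$ is a multiple of $\bar v$ of size at least $c\lambda$, plus an error of norm at most $C\sqrt n$. Since $\lambda\gg\sqrt n$, its normalization $\hat v$ satisfies $|\langle\hat v,v\rangle|=1-o(1)$.

The total failure probability is below $1/10$. This completes the proof of Theorem 1. ∎

## 4 Discussions

For tensors of order at least four, the cost of first-order recovery is governed by $n^{k-1}/\lambda^2$. For even orders, we have determined it up to constants from the spectral threshold upward. The logarithmic factor and the jump both come from one fact: within the budgets considered here, the Hermite components of degree at least three do not help the algorithm, even though they contribute to the divergence from pure noise.

Several questions remain. For odd $k\ge5$ and $n^{k/4}\lesssim\lambda\ll n^{(k+1)/4}$, our two bounds have different exponents. Below the spectral threshold, we prove a polynomial jump but do not determine its size. Both gaps reflect the use of hypercontractivity in Proposition 1, which loses a power of the energy. It would also be interesting to treat Hessian oracles, where each answer carries far more information.

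## A Proof of auxiliary lemmas

### A.1 Proof of Lemma 1

We repeatedly use the matrix inequality

$$|\langle X,Z\rangle|\le\sqrt{\mathrm{rank}(X)}\;\|X\|\,\|Z\|_{\rm op}.\tag{21}$$

**Proof of part (a).** Every $A\in V$ is a sum of at most $k!\,Q$ product tensors. So each of its flattenings has rank at most $k!\,Q$.

We have $\langle\mathrm{Tr}_lA,Z\rangle=\langle A,I^{\otimes l}\otimes Z\rangle$. Take as row legs one leg from each of the $l$ pairs. In this flattening, $I^{\otimes l}\otimes Z$ has operator norm $\|Z\|$. The claim follows from (21).

**A bound on the total trace.** Let $X\in V\otimes(\mathbb R^n)^{\otimes j}$. Call its first $k$ legs *left* legs and the others *right* legs. Consider any flattening whose row legs are all left legs. We claim that

$$\mathrm{rank}(X)\le k!\,nQ.\tag{22}$$

Indeed, fix a query and a permutation of the left legs. On the row legs, the corresponding product tensors have fixed factors, apart from at most one free vector $x$. They therefore span a space of dimension at most $n$. Summing over queries and permutations proves (22).

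Now take $X=P_V\mathrm{Tr}_l^*$. Then $\|X\|^2=\langle X,\mathcal Z\rangle$, where $\mathcal Z$ is a tensor product of identity matrices. Of these, $l$ join two left legs, and $k-2l$ join a left leg to a right leg.

Choose as row legs one left leg from each identity matrix. This makes $\mathcal Z$ a permutation matrix. By (21) and (22), $\|X\|^2\le\sqrt{k!\,nQ}\,\|X\|$. Since $\Pi=\Pi P_V$ and $\|\Pi\|_{\rm op}\le1$, we conclude that

$$\|\Pi\,\mathrm{Tr}_l^*\|^2\le\|P_V\mathrm{Tr}_l^*\|^2\le k!\,nQ,\tag{23}$$

where the norms are Hilbert–Schmidt norms.

**Proof of part (b).** The product of two Hermite tensors is a sum over the partial matchings between their legs. Matched legs are joined by identity matrices, and the unmatched legs carry a single Hermite tensor (Janson, 1997, Chapter 3).

So each Hermite coefficient of our polynomial is a sum of boundedly many symmetrizations of tensors $F$. Each such $F$ is obtained from $\mathrm{Tr}_l\,\Pi\,\mathrm{Tr}_{l'}^*$ by contracting some left legs with right legs. It suffices to bound the nuclear norm of $F$ when any one remaining leg is the row leg. Exchanging $l$ and $l'$ if necessary, we may assume that this distinguished leg is a left leg.

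Let $Z$ have operator norm at most one in that flattening. Then $\langle F,Z\rangle=\langle X,\mathcal Z\rangle$, where $X=\Pi\,\mathrm{Tr}_{l'}^*$. The tensor $\mathcal Z$ is the product of $Z$ with identity matrices, each of which has at least one left leg.

Choose as row legs the distinguished leg and one left leg from each identity matrix. In this flattening, $\mathcal Z$ is the Kronecker product of an identity matrix with $Z$, so its operator norm is at most one. The left factor of $X$ lies in $V$. Hence (21), (22) and (23) give

$$|\langle F,Z\rangle|\le k!\,nQ.$$

Duality gives the nuclear norm bound. The constant coefficient is handled in the same way, with $Z=1$ and no distinguished leg. ∎

### A.2 Proof of Lemma 2

Let $\psi\in\mathcal C(M)$ and $D=\lceil(CM/\delta)^2\rceil$. The singular values of the flattening of $F_j$ sum to at most $M$. So the squares of those beyond the first $D$ sum to at most $M^2/D$.

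Choose a subspace $E$ of dimension $d=\min\{n,2kD\}$ that contains the top $D$ left singular vectors of every $F_j$ with $j\ge1$. Projecting one leg at a time and using symmetry, we get

$$\|F_j-P_E^{\otimes j}F_j\|\le jM/\sqrt D .$$

Write $P_E^{\otimes j}F_j=U^{\otimes j}G_j$, where $U\in\mathbb R^{n\times d}$ has orthonormal columns, and $G_j$ is symmetric with $\|G_j\|\le M$.

Approximate $U$ within $\delta/(CM)$ by a net of the operator-norm unit ball. Approximate each $G_j$, as well as $F_0$, within $\delta/C$. By the volume bound, there are at most $(CM/\delta)^{nd+Cd^{2k}}$ choices in total. Orthogonality of the Hermite tensors shows that the resulting polynomial is within $\delta$ of $\psi$ when $C$ is large. ∎

### A.3 Proof of Lemma 3

Write $\sqrt J=F(g):=\|\mathcal M H_j(g)\|$, where $j\in\{1,2\}$ and $l=(k-j)/2$. By (6), the map $\mathcal M$ is a constant multiple of $(nQ_0)^{-1/2}\,\Pi^{1/2}\,\mathrm{Tr}_l^*$. Lemma 1(a) and the bound $\|\mathrm{Tr}_l\|_{\rm op}^2\le n^l$ give

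$$\|\mathcal M\|_{\rm op}^2\le\frac Cn\min\{R,\ n^l/Q_0\}.$$

We show that $\|\,|\nabla F|\,\|_x\le C\sqrt\kappa$. Then (5) gives $\|F\|_x\le\sqrt r+C\sqrt{\kappa x}$, and Markov's inequality finishes the proof.

For odd $k$, we have $j=1$, and $F$ is $\|\mathcal M\|_{\rm op}$-Lipschitz. This is the required bound.

For even $k$, we have $j=2$ and $n^l/Q_0=\lambda^2n^{-k/2}$. Also $|\nabla F|\le G$, where

$$G(g):=\sup_{\|u\|=1}\|\mathcal M(ug^\top+gu^\top)\|.$$

We bound $G$ in two ways. First, $G\le2\|\mathcal M\|_{\rm op}\|g\|$. So $\|G\|_x^2\le C\lambda^2n^{-k/2}$ for $x\le n$.

Second, $G$ is $2\|\mathcal M\|_{\rm op}$-Lipschitz, and

$$\mathbb EG^2\le\sum_{i=1}^n\mathbb E\|\mathcal M(e_ig^\top+ge_i^\top)\|^2=2\,\mathbb E\|\mathcal MH_2(g)\|^2=2r.$$

By (5), $\|G\|_x^2\le C(r+Rx/n)$. Taking the smaller of the two bounds proves the claim. ∎

### A.4 Proof of Lemma 4

By Weyl's inequalities, $M$ has an eigenvalue $\mu$ with $|\mu|\ge|\beta|-\nu\ge h\nu$, and its other eigenvalues lie in $[-\nu,\nu]$. Let $w$ be a unit eigenvector for $\mu$. Taking norms in $\beta\langle\bar v,w\rangle\bar v=\mu w-Ew$ gives $|\langle\bar v,w\rangle|\ge1/2$.

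Write $M^tx=\mu^t\xi w+y$, where $\xi=\langle x,w\rangle$. Then $\|y\|\le\nu^t\|x\|$, and $\langle y,\bar v\rangle$ is a centered Gaussian with standard deviation at most $\nu^t$. Except with probability $2h^{-1/2}+e^{-n/2}$, we have

$$|\xi|\ge h^{-1/2},\qquad|\langle y,\bar v\rangle|\le\nu^th^{1/2},\qquad\|x\|\le2\sqrt n .$$

On this event, $A:=|\mu/\nu|^t|\xi|\ge h^{t-1/2}\ge16h^{t/2}$. Therefore

$$\frac{|\langle M^tx,\bar v\rangle|}{\|M^tx\|}\ge\frac{A/2-h^{1/2}}{A+2\sqrt n}\ge\min\Big\{\frac18,\ \frac A{16\sqrt n}\Big\}\ge\min\Big\{\frac18,\ \frac{h^{t/2}}{\sqrt n}\Big\}.\qquad∎$$
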